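# Invariance of total charges by the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Michel proved that the total charges built from a natural differential operator, such as the ADM and Chruściel–Herzlich masses, are invariant under changes of chart asymptotic to the identity. His proof produces a superpotential by Wald's theorem on identically closed forms. We prove the full theorem with no superpotential, by one application of the divergence theorem. The same argument gives the exact change of the charge when Michel's invariance hypothesis is dropped.

## 1. Previous results and what is new

The ADM mass was shown to be independent of the chart at infinity by Bartnik [3] and Chruściel [4]. The hyperbolic analogue is due to Chruściel–Nagy [6] and Chruściel–Herzlich [5]. In these proofs, a change of chart produces a slowly decaying term, and a computation shows that this term is the divergence of a 2-form, called a superpotential. Later work follows the same pattern; see [1, Lemma 3.2]. Herzlich [10, §1] describes exhibiting the divergence structure as the main difficulty in such proofs.

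Michel [13, Theorem 3.3] proved invariance for general natural operators and backgrounds. His is the only proof I know in that generality. It has five steps:

1. Naturality shows that the slowly decaying term is divergence-free.
2. Hodge duality turns this term into an identically closed form.
3. Wald's theorem [14], a form of the algebraic Poincaré lemma (see also [2, §3.7]), gives a superpotential.
4. In the non-orientable case, a sign is tracked through Wald's construction on the orientation cover.
5. Stokes' theorem shows that the flux vanishes.

Steps 1–4 prove what he calls the Cancellation Lemma.

**What is new.** Section 3 proves Michel's theorem from step 1 and the divergence theorem alone. Steps 2–4 are not needed. The slowly decaying term is divergence-free for *every* vector field, so we may cut off the vector field and integrate over the region enclosed by the hypersurface. No result of [13] or [14] is used.

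Two complements follow, and the proof depends on neither.

- Section 4 computes the change of the charge without Michel's invariance hypothesis. That hypothesis can be deleted for scalar operators, but not in general.
- Section 5 gives a short proof of the Cancellation Lemma itself.

**Credit.** The framework, the decomposition (2) and the use of identity (3) below are Michel's. Localising a gauge parameter is an old idea. It underlies Noether's second theorem and is familiar in field theory (see, for example, [11]). Herzlich [9] cuts off the metric to compare two formulas for the mass, while referring to [13] for invariance. Cutoffs are also used in [8, 12] to define the mass in low regularity.

## 2. The statement

We use the setting of [13]. All objects are smooth.

The data on a noncompact manifold without boundary are pairs $h=(g,k)$, where $g$ is a Riemannian metric and $k$ is a section of a natural tensor bundle. Let $\Phi$ be a tensor-valued differential operator on such data, of any order and possibly nonlinear. It is assumed to be natural:
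$$\Phi(\varphi^*h)=\varphi^*\Phi(h)\quad\text{for every diffeomorphism }\varphi .$$

Fix background data $h_0=(g_0,k_0)$ on $M_0$. Inner products, divergences, adjoints and measures are those of $g_0$, and we use $g_0$ to identify vector fields with 1-forms. Put $\Phi_0=\Phi(h_0)$, and let $L$ be the linearisation of $\Phi$ at $h_0$. Integration by parts gives a bilinear differential operator $\mathbb U$, with values in 1-forms, such that
$$\langle V,L\eta\rangle=\operatorname{div}\mathbb U(V,\eta)+\langle L^*V,\eta\rangle .$$
Any such $\mathbb U$ will do. Fix $V$ on $M_0$ with $L^*V=0$, and write $U(\eta)=\mathbb U(V,\eta)$. Then
$$\operatorname{div}U(\eta)=\langle V,L\eta\rangle. \tag{1}$$

Let $(B_r)_{r\in\mathbb N}$ be an exhaustion of $M_0$ by domains with smooth compact boundaries $S_r$. We write $\oint_S\alpha$ for the flux $\int_S\alpha(\nu)\,dS$, where $\nu$ is the outer unit normal.

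Let $h$ be data on $M$. A *chart at infinity* is a diffeomorphism $\Psi:M_0\setminus K_0\to M\setminus K$, with $K_0$ and $K$ compact. The *total charge* is
$$m(h,\Psi,V)=\lim_{r\to\infty}\oint_{S_r}U(e),\qquad e=\Psi^*h-h_0 .$$
Michel calls the charge *well defined* if both
$$\langle V,\Phi(\Psi^*h)-\Phi_0\rangle\quad\text{and}\quad\langle V,\Phi(\Psi^*h)-\Phi_0-Le\rangle$$
are integrable near infinity. Their difference is $\operatorname{div}U(e)$ by (1). The divergence theorem then shows that the limit exists and does not depend on the exhaustion.

**Theorem 1** (Michel). *Let $h$ have well-defined charge in two charts at infinity $\Psi_1,\Psi_2$. Put $e_i=\Psi_i^*h-h_0$ and $\Psi=\Psi_1^{-1}\circ\Psi_2$. Assume that:*

*(i) $\Phi_0$ is invariant under flows of vector fields;*

*(ii) outside a compact set, $\Psi(x)=\exp_x\zeta(x)$ for a vector field $\zeta$;*

*(iii) the remainder $R=(\Psi^*-\mathrm{Id}-\mathcal L_\zeta)h_0+(\Psi^*-\mathrm{Id})e_1$ satisfies*
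$$\operatorname{Vol}(S_r)\,\sup_{S_r}|U(R)|\longrightarrow0 .$$

*Then $m(h,\Psi_1,V)=m(h,\Psi_2,V)$.*

These are the three hypotheses of [13, Theorem 3.3], where $R$ and $U(R)$ are called $R_1$ and $R_2$. There $\zeta$ is also required to be $C^1$-small, which we do not need.

## 3. The proof

Since $\Psi^*(h_0+e_1)=h_0+e_2$, the definition of $R$ reads
$$e_2-e_1=\mathcal L_\zeta h_0+R. \tag{2}$$

Fix a large $r$. Let $\xi$ be a compactly supported vector field on $M_0$ that equals $\zeta$ near $S_r$, and let $\varphi_t$ be its flow. Differentiating $\Phi(\varphi_t^*h_0)=\varphi_t^*\Phi_0$ at $t=0$ gives
$$L(\mathcal L_\xi h_0)=\mathcal L_\xi\Phi_0, \tag{3}$$
which is zero by (i). By the divergence theorem and (1),
$$\oint_{S_r}U(\mathcal L_\zeta h_0)=\oint_{S_r}U(\mathcal L_\xi h_0)=\int_{B_r}\langle V,L(\mathcal L_\xi h_0)\rangle=0. \tag{4}$$
Hence, by (2) and (iii),
$$\Big|\oint_{S_r}U(e_2)-\oint_{S_r}U(e_1)\Big|=\Big|\oint_{S_r}U(R)\Big|\le\operatorname{Vol}(S_r)\sup_{S_r}|U(R)|\longrightarrow0.\qquad\blacksquare$$

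**Remark (the argument is local).** The divergence theorem holds for the Riemannian measure, so no orientation is involved. Nor does the hypersurface have to bound a domain.

Indeed, let $S$ be any closed two-sided hypersurface, with a collar $S\times(-1,1)$. Choose $\xi$ compactly supported in the collar and equal to $\zeta$ near $S$, and replace $B_r$ by $S\times(-1,0]$. Then (4) gives $\oint_S U(\mathcal L_\zeta h_0)=0$, using $h_0$, $V$ and $\zeta$ only near $S$. So the proof applies to each end separately, and to backgrounds and sections $V$ defined only near infinity.

## 4. Complement: dropping the invariance hypothesis

From now on we do not assume (i). Michel [13, Remark 3.4] observed that the functions $\langle V,\mathcal L_\zeta\Phi_0\rangle$ obstruct the cancellation, and suggested that (i) is "presumably almost necessary". We compute the resulting defect.

The Lie derivative of a tensor field is of first order in $\zeta$. So there are unique tensor fields $a$ and $T$ such that, for all $\zeta$,
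$$\langle V,\mathcal L_\zeta\Phi_0\rangle=a_j\zeta^j+T^i{}_j\nabla_i\zeta^j. \tag{5}$$
The endomorphism $T$ is pointwise bilinear in $V$ and $\Phi_0$. It vanishes under (i). It also vanishes whenever $\Phi$ is scalar-valued, because then $\mathcal L_\zeta\Phi_0=d\Phi_0(\zeta)$.

**Theorem 2.** *For every vector field $\zeta$ and every closed two-sided hypersurface $S$,*
$$\oint_S U(\mathcal L_\zeta h_0)=\oint_S T\zeta. \tag{6}$$
*These fluxes vanish for all $\zeta$ and all $S$ if and only if $T=0$. Under the hypotheses of Theorem 1 other than (i),*
$$m(h,\Psi_2,V)-m(h,\Psi_1,V)=\lim_{r\to\infty}\oint_{S_r}T\zeta. \tag{7}$$
*In particular, Theorem 1 holds without (i) for every scalar-valued $\Phi$.*

*Proof.* Identity (3) does not use (i). It is local, so it holds for all vector fields. By (1) and (3), the left side of (5) equals $\operatorname{div}U(\mathcal L_\zeta h_0)$. Its integral therefore vanishes for every compactly supported $\zeta$.

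Integrating (5) by parts now gives $a_j=\nabla_iT^i{}_j$, so the right side of (5) is $\operatorname{div}(T\zeta)$. Thus the linear differential operator
$$J\zeta=U(\mathcal L_\zeta h_0)-T\zeta$$
satisfies
$$\operatorname{div}J\zeta=0\quad\text{for all }\zeta. \tag{8}$$
Choose $\xi$ in a collar of $S$ as in the Remark. Then
$$\oint_SJ\zeta=\oint_SJ\xi=\int_{S\times(-1,0]}\operatorname{div}J\xi=0,$$
which is (6). Formula (7) follows from (2), (iii) and (6).

If $T=0$, all the fluxes (6) vanish. Conversely, suppose they all vanish. Taking for $S$ the boundaries of small balls gives $\operatorname{div}(T\zeta)=0$ for every $\zeta$. At any point $x$ we may take $\zeta(x)=0$ with $\nabla\zeta(x)$ arbitrary, so $T(x)=0$. $\blacksquare$

For scalar $\Phi$, the identity $a_j=\nabla_iT^i{}_j$ says that $V\,d\Phi_0=0$. This is the identity behind the classical fact that static metrics have constant scalar curvature (see [7]).

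**Example: (i) cannot be deleted in general.** Take $M=M_0=\mathbb R^n$ with $n\ge2$, and let $k=(k^1,\dots,k^n)$ be an $n$-tuple of functions. With $\delta$ the Euclidean metric, set
$$\Phi(g,k)=(dk^1,\dots,dk^n),\qquad h=h_0=\big(\delta,(x^1,\dots,x^n)\big),\qquad V=(dx^1,\dots,dx^n).$$
Then $\langle V,L(\dot g,\dot k)\rangle=\sum_i\partial_i\dot k^i$. So $L^*V=0$, we may take $U(\dot g,\dot k)=\sum_i\dot k^i\,dx^i$, and $T=\mathrm{Id}$.

Let $\zeta=\varepsilon\zeta_0$, where $\zeta_0$ is smooth and equals $x/|x|^n$ for $|x|\ge1$. For small $\varepsilon>0$, the maps $\Psi_1=\mathrm{Id}$ and $\Psi_2(x)=x+\zeta(x)$ are diffeomorphisms satisfying (ii). The $k$-component of $e_2$ is $\zeta$ and that of $R$ is zero. Hence $U(R)=0$, and (iii) holds.

Both charges are well defined, because $\Phi$ is linear and $\operatorname{div}\zeta=0$ for $|x|\geq1$. However,
$$m(h,\Psi_1,V)=0,\qquad m(h,\Psi_2,V)=\varepsilon\operatorname{Vol}(\mathbb S^{n-1}).$$

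## 5. Complement: the superpotential

Invariance does not require a superpotential, but one can be obtained quickly. Under (i) we have $T=0$, and the next statement is Michel's Cancellation Lemma. Its deduction from (8) is the linear case of Wald's theorem [14]. We prove it by passing to adjoints and using the ordinary Poincaré lemma, and claim no priority for this duality argument.

For a 2-form $\beta$, write $(\operatorname{div}\beta)_j=\nabla^i\beta_{ij}$. Thus $d^*=-\operatorname{div}$ on both 1-forms and 2-forms.

**Proposition 3.** *There is a linear differential operator $W$ from vector fields to 2-forms such that*
$$U(\mathcal L_\zeta h_0)=T\zeta+\operatorname{div}W\zeta .$$
*If $\mathbb U$ is a natural differential operator in $(h_0,V,\eta)$, as in [13], then $W$ is a natural differential operator in $(h_0,V,\zeta)$.*

*Proof.* By (8), $d^*J=0$. Taking formal adjoints gives $J^*d=0$ on functions.

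For $x\in M_0$ and a 2-form $\beta$, define a 1-form near $x$ by
$$(K_x\beta)_j(y)=\int_0^1t\,y^i\beta_{ij}(ty)\,dt,$$
where $y$ are normal coordinates centred at $x$. This does not depend on the choice of orthonormal frame at $x$. Put
$$(A\beta)(x)=(J^*K_x\beta)(x).$$
Each derivative of $K_x\beta$ at $y=0$ is a fixed linear combination of derivatives of $\beta$ at $y=0$. Locally, normal coordinates can be chosen to depend smoothly on $x$. Hence $A$ is a linear differential operator with smooth coefficients.

For any 1-form $\alpha$, the Poincaré homotopy formula gives $\alpha=df+K_x\,d\alpha$ near $x$, where $f(y)=\int_0^1y^i\alpha_i(ty)\,dt$. Applying $J^*$ and evaluating at $x$ gives $J^*\alpha=A\,d\alpha$. Taking adjoints again gives $J=d^*A^*$, so $W=-A^*$ has the required property.

For the last assertion, note that the definitions of $J$, $A$ and $W$ make sense for arbitrary $(h_0,V)$, and each commutes with diffeomorphisms. By the geodesic equation, each finite jet of $\exp_x$ at $0$ is a smooth function of a finite jet of $g_0$ at $x$. So the coefficients of $W$ are smooth functions of a finite jet of $(h_0,V)$. $\blacksquare$
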